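\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\mR}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Passive cloaking at a distance via complementary media,\\ and its optimal accuracy}
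\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A doubly complementary medium hides a source only after the field has been renormalized, and its known cloaking properties for objects concern small or thin bodies next to the shell. We study complementary media whose cores carry a vanishing loss that is larger than the loss of the shell. For the Helmholtz equation in any dimension $d\ge2$ we prove three results. 1) An arbitrarily small device with two cores hides all sources and objects in a prescribed region outside it, of any size and at any distance. No renormalization is used, and the error is a power of the loss. 2) For every lossless illusion that a complementary medium is designed to produce, its accuracy is optimal among all passive devices with the same loss $\delta$, and among all passive causal devices with the same bandwidth $\delta$, up to a constant factor and a term of order $\delta$. 3) In the plane, the least error of any passive cloak that creates a quiet zone at a distance is $\delta^{h_*/(2-h_*)+o(1)}$, where $h_*$ is the saddle value of a harmonic measure.
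\end{abstract}

\section{Introduction}

A shell of negative index material can hide what lies outside it. This effect, cloaking via anomalous localized resonance (ALR), was found by Milton and Nicorovici \cite{MN} for a circular shell in the quasistatic regime. It was analysed further by Ammari et al.\ \cite{ACKLM} and Kohn et al.\ \cite{KLSW}. Nguyen identified a general class of structures in which it occurs, the doubly complementary media, first in the quasistatic regime \cite{Ng-CALR} and then at finite frequency \cite{Ng-F}.

The cloaking obtained in these works is relative. By \cite[Theorem 1.1]{Ng-F}, the far field of a fixed source converges, as the loss tends to $0$, to the field of the same source in a positive medium. The source disappears only when its amplitude is scaled down to compensate for the blow up of the power. For objects, Nguyen \cite{Ng-O,Ng-3S} proved cloaking without renormalization when the object is next to the shell and has a small size or cross section relative to the device. The related schemes of Lai et al.\ \cite{Lai1,Lai2}, versions of which were justified in \cite{Ng-C,NN} under a condition on the radii, require a device tailored to the object.

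These results leave two questions. Can a fixed passive device hide \emph{everything} in a prescribed region away from it? If so, how well can this be done by any passive device? With active sources adapted to the incident wave, Guevara Vasquez, Milton, and Onofrei \cite{GMO} create a quiet zone outside the device. Passive designs based on folded coordinates were proposed by Han, Qiu, and Tang \cite{HQT} and by Zheng et al.\ \cite{Zheng}; we know of no proof of convergence for them. On the second question, there are bounds in terms of loss and bandwidth for hiding a given object \cite{Hashemi,CM,Jelinek,Strekha,CMW}. The most recent one, due to Cassier, Milton, and Welters \cite{CMW}, is quasistatic and linear in the bandwidth. We know of no matching upper and lower bounds for a device acting at a distance. In this paper we answer both questions for the Helmholtz equation.

\medskip
Let $d\ge2$ and $k>0$. The \emph{background} $(a,\sigma)$ consists of a real, symmetric, uniformly elliptic, Lipschitz matrix $a$ and a function $\sigma$ bounded between two positive constants. It equals $(I,1)$ outside a compact subset of a ball $B_R$. Put $L=\dive(a\nabla\,\cdot\,)+k^2\sigma$. We study outgoing solutions of
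\begin{equation}\label{eq}
-\dive(A\nabla u)-k^2\Sigma u=f\quad\mbox{in }\mR^d,
\end{equation}
where $(A,\Sigma)$ is a local modification of the background. A bounded complex pair $(b,\tau)$ is called an \emph{ordinary medium} if $b$ is symmetric, $\Re b$ is uniformly elliptic, $\Im b\le0$, and $\Im\tau\ge0$. For a diffeomorphism $T$, set
\[
T_*b=\frac{DT\,b\,DT^T}{|\det DT|}\circ T^{-1},\qquad T_*\tau=\frac{\tau}{|\det DT|}\circ T^{-1}.
\]
All pairings are bilinear. The norm of $H^1(O)$ is denoted by $\|\cdot\|_O$, with
\[
\|u\|_O^2=m_O(u,\bar u),\qquad m_O(u,\phi)=\int_O\nabla u\cdot\nabla\phi+k^2u\phi .
\]

A \emph{cell} is a set $O=\Phi(B_1)$, where $\Phi$ is a smooth diffeomorphism of $\mR^d$ that is a similarity outside a compact set. Balls and smooth Jordan domains are cells. Conjugating the Kelvin transform by $\Phi$ gives a smooth involution $\iota_O$ of the sphere $\mS=\mR^d\cup\{\infty\}$. It fixes each point of $\partial O$ and exchanges the two sides.

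\begin{definition}[Complementary device]\label{def-dev}
Let $U\Subset B_R$ be smooth, open, and connected, let $D\Subset U$ be a cell, and put $F=\iota_D$ and
\[
X=B_R\setminus\bar U,\qquad Y=U\setminus\bar D,\qquad S=F(Y),\qquad Q=F(\mS\setminus\bar U).
\]
Thus $D$ is divided into the \emph{shell} $S$ and the \emph{core} $Q$. Given an ordinary medium $(b,\tau)$ in $Q$, the complementary device with losses $0<\delta\le\eta$ is
\begin{equation}\label{dev}
(A,\Sigma)=\begin{cases}(-F_*a-i\delta I,\ -F_*\sigma+i\delta)&\mbox{in }S,\\ (b-i\eta I,\ \tau+i\eta)&\mbox{in }Q.\end{cases}
\end{equation}
\end{definition}

The region $Y$ always contains the background medium. Sources and observers are in $X$. We allow every source $f\in H^1(X)'$ and write $\|f\|$ for its norm. This includes waves incident from outside $B_R$.

We now describe the cloak. Let $K\Subset\Omega\Subset B_R$ and $D\Subset U:=\Omega\setminus\bar K$ be any three cells. The region to be hidden is $K$, and the observers are in $X_0=B_R\setminus\bar\Omega$. The core has two components, $Q_0=F(\mS\setminus\bar\Omega)$ and $Q_1=F(K)$. With $T_0=F\circ\iota_\Omega$ and $T_1=F\circ\iota_K$, set
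\begin{equation}\label{cloak}
(b,\tau)=\begin{cases}(T_{0*}a,T_{0*}\sigma)&\mbox{in }Q_0=T_0(\Omega),\\ (T_{1*}a,T_{1*}\sigma)&\mbox{in }T_1(U)\subset Q_1,\\ (I,1+i)&\mbox{in the \emph{cap} }Q_1\setminus T_1(U).\end{cases}
\end{equation}
An \emph{object} is an ordinary medium that replaces the background in $K$, and for which no nonzero solution in $K$ has zero Cauchy data on $\partial K$. The last condition holds whenever unique continuation does.

\begin{theorem}\label{thm1}
There is $\theta\in(0,1)$, depending only on $k$, the background, and the three cells, with the following property. For every object there are $C,\eps_0>0$ such that, if $0<\delta\le\eta$ and
\[
\eps:=\eta+\delta^\theta\eta^{\theta-1}\le\eps_0,
\]
then \eqref{eq} with the device \eqref{dev}, \eqref{cloak} has a unique outgoing solution $u$ for every $f=f_0+f_1$ with $f_0\in H^1(X_0)'$ and $f_1\in H^1(K)'$, and
\begin{gather*}
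\|u-u^{\rm free}\|_{X_0}\le C\eps\|f\|,\qquad \|u\|_K\le C\|f_1\|+C\eps\|f\|,\\
\delta\|u\|_S^2+\eta\|u\|_Q^2\le C\eps\|f\|^2 .
\end{gather*}
Here $u^{\rm free}$ is the outgoing solution of $-Lu^{\rm free}=f_0$ in $\mR^d$. In particular, the choice $\eta=\delta^\gamma$ with $\gamma=\theta/(2-\theta)$ gives $\eps=2\delta^\gamma$.
\end{theorem}

In the limit, an observer outside $\Omega$ sees neither the device, nor the object, nor the source $f_1$, whose amplitude is fixed. No wave from outside enters $K$. The device has bounded coefficients and does not depend on the object or on the sources.

\begin{remark}
If $d=2$, $a=I$, and the cells are discs, the device is isotropic: $A=-1-i\delta$ in a disc with two circular holes, and $A=1-i\eta$ in the holes.
\end{remark}

\begin{remark}
The mechanism is localized resonance, although the power dissipated in the shell tends to $0$. Indeed, if $f_1=0$ and $u^{\rm free}\not\equiv0$ in $\Omega$, then $\|u\|_Y\to\infty$ as $\eps\to0$. Otherwise a weak limit would solve $Lu=0$ in $Y$, with zero Cauchy data on $\partial K$ and those of $u^{\rm free}$ on $\partial\Omega$, contrary to unique continuation.
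\end{remark}

We turn to the second question, in the general setting of Definition~\ref{def-dev}. For an open set $O$ carrying a medium $(A,\Sigma)$, let
\[
q_O(u,\phi)=\int_OA\nabla u\cdot\nabla\phi-k^2\Sigma u\phi .
\]
The forms $q_U,q_Y$ always refer to the background, and $q_Q$ refers to $(b,\tau)$. In $q_X$ we include the term $-\langle\Lambda_ku,\phi\rangle$, where $\Lambda_k$ is the outgoing Dirichlet-to-Neumann map on $\partial B_R$. According to the principle of complementary media \cite{PR}, the regions $S$ and $Y$ should cancel, so that $X$ is glued to $Q$. This gives the \emph{reduced problem}: find $(\hat u,\hat v)\in\mathcal H$ such that
\begin{equation}\label{red}
q_X(\hat u,\phi)+q_Q(\hat v,\psi)=\langle f,\phi\rangle\quad\mbox{for all }(\phi,\psi)\in\mathcal H,
\end{equation}
where $\mathcal H=\{(\phi,\psi)\in H^1(X)\times H^1(Q):\phi=\psi\circ F\mbox{ on }\partial U\}$. This problem is Fredholm of index zero. We call the core \emph{nonresonant} if it is uniquely solvable. The map $f\mapsto\hat u$ is the illusion that the device is meant to produce. We compare \eqref{dev} with all other ways of producing it from $D$.

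\begin{definition}[Competing devices]\label{def-comp}
A \emph{device} is any complex pair $(A,\Sigma)\in L^\infty(D)$, extended by the background outside $D$, for which the weak form of \eqref{eq} is invertible on $H^1(B_R)$. Its \emph{error} is $\sup_{\|f\|\le1}\|u-\hat u\|_X$.
\begin{enumerate}
\item A device has \emph{loss at least $\delta$} if, a.e.\ in $D$ and for all $\xi\in\mathbb C^d$,
\begin{equation}\label{loss}
-\Im(A\xi\cdot\bar\xi)\ge\delta|(A-a)\xi|^2,\qquad \Im\Sigma\ge\delta|\Sigma-\sigma|^2 .
\end{equation}
We denote by $\cE_{\rm loss}(\delta)$ the infimum of the error over these devices.
\item Let $J=[k-\delta,k+\delta]$. A \emph{causal device} is a map $\kappa\mapsto(A_\kappa,\Sigma_\kappa)\in L^\infty(D)$ that is holomorphic for $\Im\kappa>0$, is continuous up to $J$, is a device at each frequency $\kappa\in J$, and satisfies
\begin{equation}\label{causal}
-\Im(\kappa^{-1}A_\kappa\xi\cdot\bar\xi)\ge c_\kappa|\xi|^2,\qquad\Im(\kappa\Sigma_\kappa)\ge c_\kappa\qquad(\Im\kappa>0)
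\end{equation}
for some $c_\kappa>0$. Its error is the supremum over $\kappa\in J$ of the errors obtained with $\kappa$ in place of $k$ in \eqref{eq} and \eqref{red}. We denote by $\cE_{\rm band}(\delta)$ the infimum of the error over causal devices.
\end{enumerate}
\end{definition}

Condition \eqref{loss} says that the material figure of merit $|\chi|^2/\Im\chi$ of Miller et al.\ \cite{Miller} is at most $1/\delta$. It allows empty regions, arbitrary microstructure, and nonreciprocal materials. Condition \eqref{causal} is the Herglotz property that expresses passivity and causality (see \cite{CM}). It allows materials that are lossless on $J$ and arbitrarily large.

Both infima are governed by one inequality. Let
\[
\cW=\{w\in H^1(U):Lw=0\},\qquad\cV=\{v\in H^1(Q):\dive(b\nabla v)+k^2\tau v=0\},
\]
and define, with outward normals,
\begin{equation}\label{gap}
[v,w]=\int_{\partial U}(v\circ F)\,a\nabla w\cdot\nu-\int_{\partial Q}(w\circ F)\,b\nabla v\cdot\nu .
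\end{equation}
For $0<\delta\le1$, let $\omega(\delta)$ be the least $\eps\ge\delta$ such that
\begin{equation}\label{omega}
|[v,w]|\le\|v\|_Q\Big(\eps\|w\|_U+\sqrt{\eps/\delta}\,\|w\|_D\Big)\quad\mbox{for all }v\in\cV,\ w\in\cW .
\end{equation}
The function $\omega$ is bounded, and its definition involves only positive media.

\begin{theorem}\label{thm2}
Let $X$ contain the background, and let the core $(b,\tau)$ be real and nonresonant. There are $c,C>0$ such that, for all small $\delta$,
\[
c\,\omega(\delta)-\delta\le\cE_{\rm loss}(\delta)\le C\omega(\delta),\qquad c\,\omega(\delta)-\delta\le\cE_{\rm band}(\delta)\le C\omega(\delta).
\]
When $\omega(\delta)\le c$, the first upper bound is achieved by the complementary device with shell loss proportional to $\delta$ and core loss proportional to $\omega(\delta)$. The second is achieved by a Drude--Lorentz version of this device.
\end{theorem}

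Theorem~\ref{thm2} applies to the cloak in every dimension if the medium in the cap is replaced by $(I,t)$ with $t$ real. By the analytic Fredholm theorem, this core is nonresonant for all $t$ outside a discrete set.

In the plane we compute the optimal rate for the cloak, and we ask less of the competitors. Define $\cE^0_{\rm loss}$ and $\cE^0_{\rm band}$ as in Definition~\ref{def-comp}, with sources in $H^1(X_0)'$ only. For these sources, $\hat u=u^{\rm free}$ in $X_0$ and $\hat u=0$ in $K$. So a competitor only has to be invisible and to keep $K$ quiet. Let $h$ be the solution of
\[
\dive\big((\det a)^{-1/2}a\nabla h\big)=0\mbox{ in }Y,\qquad h=1\mbox{ on }\partial D,\qquad h=0\mbox{ on }\partial K\cup\partial\Omega .
\]
For isotropic $a$, this is the harmonic measure of $\partial D$. It has exactly one critical point (Lemma~\ref{lem-geo}). Let $h_*\in(0,1)$ be its value there.

\begin{theorem}\label{thm3}
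Let $d=2$ and let $a$ be smooth. Then Theorem~\ref{thm1} holds for every $\theta\in(0,h_*)$, and
\[
\lim_{\delta\to0}\frac{\ln\cE^0_{\rm loss}(\delta)}{\ln\delta}=\lim_{\delta\to0}\frac{\ln\cE^0_{\rm band}(\delta)}{\ln\delta}=\frac{h_*}{2-h_*}.
\]
\end{theorem}

The exponent is independent of $k$ and $\sigma$. It is less than $1$, so no passive device can create such a quiet zone with an error linear in the bandwidth. We do not compute the exponent for $d\ge3$.

\medskip
The proofs start from Nguyen's reflection technique \cite{Ng-R,Ng-F}. The singular part $u-u\circ F$ of the field nearly belongs to $\cW$. For bounded power, the loss in the shell bounds it by $\delta^{1/2}$ in $D$ and by $\delta^{-1/2}$ in $U$. This is why the arguments of \cite{Ng-C,NN,Ng-O,Ng-3S} need a three spheres inequality with exponent larger than $1/2$, and hence a favourable geometry. The loss in the core improves the second bound to $\eta^{-1/2}$, and then any positive exponent suffices. It acts like a Tikhonov regularization parameter. That unequal losses move the resonant region was observed for a slab by Meklachi et al.\ \cite{Meklachi}. For the lower bounds, we show that conservation of energy turns any accurate passive device into a proof of \eqref{omega}. The use of complex frequencies to convert bandwidth into loss goes back at least to \cite{Hashemi}. The saddle point in Theorem~\ref{thm3} is analogous to the one in Walsh's theory of polynomial approximation of piecewise analytic functions \cite{Walsh}.

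Sections~\ref{s2}, \ref{s3}, and \ref{s4} contain the proofs of Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3}. In Section~\ref{s5} we apply the results to illusion optics.

\section{Proof of Theorem~\ref{thm1}}\label{s2}

Until the proof of the theorem itself, $U$ and $(b,\tau)$ are as in Definition~\ref{def-dev}, and $X$ carries any ordinary medium equal to $(I,1)$ near $\partial B_R$. Recall that $\Re\langle\Lambda_ku,\bar u\rangle\le0\le\Im\langle\Lambda_ku,\bar u\rangle$, and that $\Lambda_k:H^{1/2}\to H^{-1/2}$ depends smoothly on $k$. We first collect three standard facts.

\begin{lemma}\label{lem1}
\begin{enumerate}
\item[(i)] For $w\in\cW$, we have $\|w\|_U\le C(\|w\|_{H^{1/2}(\partial U)}+\|w\|_D)$.
\item[(ii)] For each open $N\Subset U$ there are $C$ and $\theta\in(0,1)$ such that $\|w\|_N\le C\|w\|_D^\theta\|w\|_U^{1-\theta}$ for $w\in\cW$.
\item[(iii)] Each $z\in H^1(U)$ can be written as $w+r$ with $w\in\cW$ and $\|r\|_U\le C\|Lz\|_{H^{-1}(U)}$.
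\end{enumerate}
\end{lemma}

\begin{proof}
The energy estimate gives (i) with $\|w\|_{L^2(U)}$ in place of $\|w\|_D$. Compactness and unique continuation then give (i). The interior propagation of smallness theorem \cite[Theorem 5.1]{ARRV} gives (ii) with $L^2$ norms, and Caccioppoli's inequality does the rest. For (iii), extend the functional $q_U(z,\cdot)$ from $H^1_0(U)$ to $H^1(B_R)$ with the same norm, and let $r$ be the outgoing field of this source in the background.
\end{proof}

By a change of variables, the form of \eqref{eq}, \eqref{dev} with $\delta=\eta=0$ is
\[
\cB_0(u,\phi)=q_X(u,\phi)+q_Y(u,\phi)-q_Y(u\circ F,\phi\circ F)+q_Q(u,\phi),\qquad u,\phi\in H^1(B_R).
\]
Set
\[
\|u\|_*^2=\delta\|u\|_{B_R}^2+\eta\|u\|_Q^2,\qquad P(u)=\delta\|u\|_D^2+\eta\|u\|_Q^2 .
\]
The next proposition is the main estimate. It is stated for general perturbations of $\cB_0$, so that it also covers changes of frequency.

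\begin{proposition}\label{pro-up}
Let the core be nonresonant and let $M\ge1$. There are $C,\eps_0>0$ with the following property. Let $0<\delta\le\eta\le\eps\le\eps_0$ and assume that
\begin{equation}\label{H1}
|[v,w]|\le M\eps^{1/2}\|v\|_Q\big(\eta^{1/2}\|w\|_U+\delta^{-1/2}\|w\|_D\big)\quad\mbox{for }v\in\cV,\ w\in\cW.
\end{equation}
Let $\cB$ be a symmetric bilinear form on $H^1(B_R)$ such that
\begin{equation}\label{H2}
|(\cB-\cB_0)(u,\phi)|\le M\|u\|_*\|\phi\|_*,\qquad P(u)\le-M\Im\cB(u,\bar u).
\end{equation}
Then $\cB$ is invertible, and for $f\in H^1(X)'$ the solution of $\cB(u,\cdot)=f$ satisfies
\[
\|u-\hat u\|_X\le C\eps\|f\|,\qquad P(u)\le C\eps\|f\|^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: An identity.} Fix bounded linear maps $E:H^1(Q)\to H^1(U)$ and $E':H^1(U)\to H^1(Q)$ with $Ev=v\circ F$ on $\partial U$ and $E'w=w\circ F$ on $\partial Q$. Then
\[
[v,w]=q_U(Ev,w)-q_Q(v,E'w).
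\]
We use this formula to extend $[v,\cdot]$ boundedly to $H^1(U)$.

For $\phi\in H^1(B_R)$, let $\phi^\flat=\phi-\phi\circ F$ in $Y$ and $\phi^\flat=0$ in $D$. Since $F$ fixes $\partial D$, we have $\phi^\flat\in H^1(U)$. For $g\in H^1(X)'$, let $(\hat u_g,\hat v_g)$ solve \eqref{red} with source $g$, and define
\[
u_g^\sharp=\hat u_g\mbox{ in }X,\qquad E\hat v_g\mbox{ in }Y,\qquad (E\hat v_g)\circ F\mbox{ in }S,\qquad \hat v_g\mbox{ in }Q .
\]
Then $u_g^\sharp\in H^1(B_R)$, $(u_g^\sharp)^\flat=0$, and $\|u_g^\sharp\|_*\le C\eta^{1/2}\|g\|$. Moreover,
\[
\cB_0(u_g^\sharp,\phi)=q_X(\hat u_g,\phi)+q_U(E\hat v_g,\phi^\flat)+q_Q(\hat v_g,\phi).
\]
The pair $(\phi|_X,\phi|_Q+E'\phi^\flat)$ belongs to $\mathcal H$. Using it in \eqref{red}, we obtain
\begin{equation}\label{id}
\cB_0(u_g^\sharp,\phi)=\langle g,\phi\rangle+[\hat v_g,\phi^\flat]\quad\mbox{for all }\phi\in H^1(B_R).
\end{equation}

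\textbf{Step 2: The singular part.} Let $u$ be any solution of $\cB(u,\cdot)=f$, and put
\[
\cN=\eta^{1/2}\|u\|_X+P(u)^{1/2}.
\]
Given $\psi\in H^1_0(U)$, take $\phi=\psi$ in $Y$, $\phi=\psi\circ F$ in $S$, and $\phi=0$ in $X\cup Q$. Then $\cB(u,\phi)=0$, $\cB_0(u,\phi)=q_U(u^\flat,\psi)$, and $\|\phi\|_*\le C\delta^{1/2}\|\psi\|_U$. By \eqref{H2} and Lemma~\ref{lem1}(iii), $u^\flat=w+r$ with $w\in\cW$ and
\begin{equation}\label{wD}
\|w\|_D\le\|r\|_U\le C\delta^{1/2}\|u\|_* .
\end{equation}
On $\partial U$, the trace of $u$ is controlled from $X$, and that of $u\circ F$ is controlled from $Q$. Hence Lemma~\ref{lem1}(i) gives
\begin{equation}\label{wU}
\|w\|_U\le C\big(\|u\|_X+\|u\|_Q+\delta^{1/2}\|u\|_*\big).
\end{equation}
Since $u=w+r+u\circ F$ in $Y$, it follows that $\|u\|_*\le C\cN+C\delta\|u\|_*$. For small $\eps_0$ we deduce from this, \eqref{wD}, and \eqref{wU} that
\begin{equation}\label{all}
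\|u\|_*+\eta^{1/2}\|w\|_U+\delta^{-1/2}\big(\|w\|_D+\|r\|_U\big)\le C\cN .
\end{equation}
As $L$ is real, $\bar w$ also belongs to $\cW$. Therefore \eqref{H1}, \eqref{H2}, \eqref{id}, and \eqref{all} yield
\begin{equation}\label{res}
|\cB(u_g^\sharp,\phi)-\langle g,\phi\rangle|\le C\eps^{1/2}\cN\|g\|\quad\mbox{for }\phi=u\mbox{ and for }\phi=\bar u .
\end{equation}

\textbf{Step 3: Conclusion.} The symmetry of $\cB$ and of \eqref{red} gives $\cB(u_g^\sharp,u)=\langle f,\hat u_g\rangle=\langle g,\hat u_f\rangle$. Taking the supremum over $g$ in \eqref{res}, we get
\begin{equation}\label{err}
\|u-\hat u_f\|_X\le C\eps^{1/2}\cN .
\end{equation}
Next let $z=u-u_f^\sharp$. Then
\[
\cB(z,\bar z)=\Big(\langle f,\bar u\rangle-\cB(u_f^\sharp,\bar u)\Big)-\Big(\langle f,\overline{u_f^\sharp}\rangle-\cB(u_f^\sharp,\overline{u_f^\sharp})\Big).
\]
The first bracket is estimated by \eqref{res}. The second is at most $C\eta\|f\|^2$ in modulus, by \eqref{id} and \eqref{H2}. The second part of \eqref{H2} now gives
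\[
P(u)\le2P(z)+2P(u_f^\sharp)\le C\eps^{1/2}\cN\|f\|+C\eta\|f\|^2 .
\]
Together with \eqref{err}, this shows that $\cN^2\le C(\eps^{1/2}\cN\|f\|+\eps\|f\|^2+\eps^2\cN^2)$. Hence $\cN\le C\eps^{1/2}\|f\|$ for small $\eps_0$, and both estimates follow.

If $f=0$, then $u=0$ by \eqref{all}. Finally, for small $\eps_0$,
\[
\Re\cB(u,\bar u)\ge c\|u\|_{B_R}^2-C\|u\|_D^2-C\|u\|_{L^2(B_R)}^2\quad\mbox{for all }u\in H^1(B_R).
\]
By \eqref{H2}, the form $(1+iCM/\delta)\cB$ satisfies G\aa rding's inequality. Thus $\cB$ is Fredholm of index zero, and it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Here $X=X_0\cup K$, and \eqref{red} splits into a problem on $X_0\cup Q_0$ and a problem on $K\cup Q_1$. Note that $T_0=F$ on $\partial\Omega$ and $T_1=F$ on $\partial K$. After the change of variables $T_0$, the first problem is the scattering problem for the background. It is uniquely solvable, and $\hat u=u^{\rm free}$ in $X_0$.

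Consider a solution of the second problem with $f_1=0$. The imaginary part of the energy identity shows that $\hat v=0$ in the cap. Then $\hat v\circ T_1$ is annihilated by $L$ in $U$ and has zero Cauchy data on $\partial\Omega$, so it vanishes. Hence $\hat u$ has zero Cauchy data on $\partial K$, and $\hat u=0$ in $K$. Thus the core is nonresonant, and in general $\|\hat u\|_K\le C\|f_1\|$.

Call a Lipschitz function $\zeta$ on $\bar U$ a \emph{separator} if $\zeta=1$ near $\partial\Omega$ and $\zeta=0$ near $\partial K$. If $v_0\in\cW$, $z\in H^1(U)$, and $Lz=g\in L^2(U)$, then
\begin{equation}\label{green}
\int_{\partial\Omega}(v_0\,a\nabla z-z\,a\nabla v_0)\cdot\nu=\int_U\zeta v_0g+\int_Ua\nabla\zeta\cdot(v_0\nabla z-z\nabla v_0).
\end{equation}
The same formula holds on $\partial K$ with $1-\zeta$ in place of $\zeta$. For $v\in\cV$, the functions $v_j=v\circ T_j$, $j=0,1$, belong to $\cW$, and for $w\in\cW$,
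\begin{equation}\label{gapcloak}
[v,w]=\int_{\partial\Omega}(v_0\,a\nabla w-w\,a\nabla v_0)\cdot\nu+\int_{\partial K}(v_1\,a\nabla w-w\,a\nabla v_1)\cdot\nu ,
\end{equation}
where $\nu$ points out of $U$. Consequently
\begin{equation}\label{local}
|[v,w]|\le C\|v\|_Q\|w\|_N\quad\mbox{for every open }N\subset U\mbox{ containing }\supp\nabla\zeta .
\end{equation}
We may take $N\Subset U$. Lemma~\ref{lem1}(ii) then gives, with $\theta$ independent of the object,
\begin{equation}\label{holder}
|[v,w]|\le C\|v\|_Q\|w\|_D^\theta\|w\|_U^{1-\theta}\le C(\delta^\theta\eta^{\theta-1})^{1/2}\|v\|_Q\big(\eta^{1/2}\|w\|_U+\delta^{-1/2}\|w\|_D\big).
\end{equation}
This implies \eqref{H1}. The form of the device is $\cB_0-i\delta m_S-i\eta m_Q$, which satisfies \eqref{H2} with $M=2$. The theorem follows from Proposition~\ref{pro-up}.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s3}

In this section $X$ contains the background and the core is nonresonant. We prove the two bounds in a form that also serves for Theorem~\ref{thm3}. A superscript $\kappa$ on a form means that $k$ is replaced by $\kappa$. For small $\delta$ and $\kappa\in J$, the solution operator of \eqref{red} at frequency $\kappa$ exists and differs from the one at $k$ by $O(\delta)$.

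\begin{proposition}\label{pro-att}
If $b$ is real, then the upper bounds of Theorem~\ref{thm2} hold and are achieved as stated there.
\end{proposition}

\begin{proof}
The background itself belongs to both classes of Definition~\ref{def-comp} and has bounded error. We may therefore assume that $\omega(\delta)$ is small. Take $\eta=\eps=\omega(\delta)$, so that \eqref{H1} follows from \eqref{omega}. For a fixed large $M$, the device \eqref{dev} with losses $M\delta$ and $M\eta$ satisfies \eqref{loss} and \eqref{H2}. Proposition~\ref{pro-up} gives the first bound.

Let $(A_0,\Sigma_0)$ be \eqref{dev} with zero losses, and let $n$ be a common bound for $|A_0^{-1}|$ and $|\Sigma_0|$. For a real scalar or real symmetric matrix $W$ with $|W|\le n$, and for $\ell\ge0$, put
\[
\Theta_\kappa[W,\ell]=1-\frac{(n+1)k^2}{\kappa^2}+\frac{3k^2(W+n)}{4k^2-\kappa^2}+\frac{ik\ell}{\kappa}.
\]
Then $\Theta_k=W+i\ell$, and $\Im(\kappa\Theta_\kappa)\ge\Im\kappa$ for $\Im\kappa>0$. With $\ell=\delta$ in $S$ and $\ell=\eta$ in $Q$, define
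\[
A_\kappa=\Theta_\kappa[A_0^{-1},\ell]^{-1},\qquad\Sigma_\kappa=\Theta_\kappa[\Re\Sigma_0,\ell+\Im\Sigma_0].
\]
This family satisfies \eqref{causal}. For $\kappa\in J$ we have $|A_\kappa-A_0|+|\Sigma_\kappa-\Sigma_0|\le C\ell$, $-\Im A_\kappa\ge c\ell$, and $\Im\Sigma_\kappa\ge c\ell$. So its form at frequency $\kappa$ satisfies \eqref{H2}, uniformly for $\kappa\in J$. Proposition~\ref{pro-up} gives the second bound.
\end{proof}

For the lower bounds, split $X$ into two unions of components, $X_0$ and $X_1$, where $X_0$ contains the component adjacent to $\partial B_R$ and $X_1$ may be empty. Let $Q=Q_0\cup Q_1$ be the corresponding splitting of the core. Define $\cE^0_{\rm loss}$ and $\cE^0_{\rm band}$ using only sources in $H^1(X_0)'$, with the error still measured on $X$. Define $\omega^0$ using only those $v$ in \eqref{omega} that vanish in $Q_1$.

\begin{proposition}\label{pro-low}
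If $(b,\tau)$ is real in $Q_0$, then for small $\delta$,
\[
\omega^0(\delta)\le C\big(\cE^0_{\rm loss}(\delta)+\delta\big),\qquad\omega^0(\delta)\le C\big(\cE^0_{\rm band}(\delta)+\delta\big).
\]
\end{proposition}

Theorem~\ref{thm2} follows from Propositions~\ref{pro-att} and \ref{pro-low}, with $X_0=X$.

\begin{proof}
Fix a competitor, and let $\eps$ be its error plus $\delta$. Since $\omega^0$ is bounded, we may assume that $\eps$ is small. Fix $v\in\cV$ with $\|v\|_Q=1$ and $v=0$ in $Q_1$, and fix $w\in\cW$. It suffices to prove that
\begin{equation}\label{goal}
|[v,w]|\le C\eps\|w\|_U+C\sqrt{\eps/\delta}\,\|w\|_D .
\end{equation}
The constants $c,C$ below do not depend on the competitor, $v$, $w$, or $\delta$.

\textbf{Step 1: A source that produces $v$.} Choose $\hat u\in H^1(X)$, zero in $X_1$, with $(\hat u,v)\in\mathcal H$ and $\|\hat u\|_X\le C$. Define $f$ by \eqref{red} with $\hat v=v$. This is possible because, for $v\in\cV$, the number $q_Q(v,\psi)$ depends only on the trace of $\psi$. Then $f\in H^1(X_0)'$ and $\|f\|\le C$. Since $q_Q(v,\bar v)$ is real,
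\begin{equation}\label{noloss}
\Im q_X(\hat u,\bar{\hat u})=\Im\langle f,\bar{\hat u}\rangle .
\end{equation}
Suppose that $u$ is the field of the competitor for a source $f'\in H^1(X_0)'$ with $\|f'-f\|\le C\eps$. The frequency is $\kappa=k$ in the case of loss, and any $\kappa\in J$ in the case of bandwidth. Then $\|u-\hat u\|_X\le C\eps$. Taking traces from inside $U$, set
\[
\Gamma(u)=\int_{\partial U}(u\,a\nabla w-w\,a\nabla u)\cdot\nu .
\]
Let $\tilde w\in H^1(X)$ have the trace of $w$ on $\partial U$, with $\|\tilde w\|_X\le C\|w\|_U$. The two equations give
\[
\int_{\partial U}w\,a\nabla u\cdot\nu=\langle f',\tilde w\rangle-q_X^\kappa(u,\tilde w),\qquad\int_{\partial Q}(w\circ F)\,b\nabla v\cdot\nu=\langle f,\tilde w\rangle-q_X(\hat u,\tilde w).
\]
Comparing with \eqref{gap}, we obtain
\begin{equation}\label{close}
|\Gamma(u)-[v,w]|\le C\eps\|w\|_U .
\end{equation}

\textbf{Step 2: Devices with loss.} Take $f'=f$. The equation reads $q_X(u,\cdot)+q_U(u,\cdot)+p=f$, where
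\[
p(\phi)=\int_D(A-a)\nabla u\cdot\nabla\phi-k^2(\Sigma-\sigma)u\phi .
\]
By \eqref{loss}, the Cauchy--Schwarz inequality, and \eqref{noloss},
\[
\delta\|p\|_{H^1(D)'}^2\le-\Im p(\bar u)=\Im q_X(u,\bar u)-\Im\langle f,\bar u\rangle\le C\eps .
\]
Green's formula in $U$ gives $\Gamma(u)=-p(w)$. Now \eqref{goal} follows from \eqref{close}.

\textbf{Step 3: Causal devices; a change of the exterior.} Let $\cB_\kappa$ be the form of the competitor. Let $\cB'_\kappa$ be obtained from it by replacing $q^\kappa_{X_0}$, including the Dirichlet-to-Neumann term, with $-i\kappa m_{X_0}$. This form is defined for $\Im\kappa>0$ and for $\kappa\in J$. For $\Im\kappa>0$ it is invertible by \eqref{causal} and the Lax--Milgram lemma.

For $\kappa\in J$, put $\cT_\kappa=-i\kappa m_{X_0}-q_{X_0}^\kappa$, viewed as an operator $H^1(X_0)\to H^1(X_0)'$. Let $G_\kappa,\hat G:H^1(X_0)'\to H^1(X_0)$ be the solution operators of the competitor at frequency $\kappa$ and of \eqref{red} at frequency $k$. Then $\cB'_\kappa$ is invertible if and only if $I+\cT_\kappa G_\kappa$ is. In the same way, $I+\cT_k\hat G$ is invertible if and only if \eqref{red} is invertible after the same replacement. The latter problem is Fredholm of index zero, since $1+i$ times its form satisfies G\aa rding's inequality. By taking imaginary parts, we see that a homogeneous solution vanishes in $X_0$. It then solves the homogeneous problem \eqref{red}, so it is zero. Thus $I+\cT_k\hat G$ is invertible. As $\|\cT_\kappa G_\kappa-\cT_k\hat G\|\le C\eps$, the form $\cB'_\kappa$ is invertible for $\kappa\in J$ as well.

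Define $\varphi\in H^1(X_0)$ and $u_\kappa\in H^1(B_R)$ by
\[
k\,m_{X_0}(\varphi,\cdot)=f+\cT_k\hat u=(I+\cT_k\hat G)f,\qquad\cB'_\kappa(u_\kappa,\cdot)=\kappa\,m_{X_0}(\varphi,\cdot).
\]
Then $\|\varphi\|_{X_0}\le C$, and $u_\kappa$ is holomorphic for $\Im\kappa>0$ and continuous up to $J$. For $\kappa\in J$, it is the field of the competitor with the source
\[
f'=(I+\cT_\kappa G_\kappa)^{-1}\kappa\,m_{X_0}(\varphi,\cdot)=f+O(\eps).
\]
So on $J$ we have $\|u_\kappa-\hat u\|_X\le C\eps$, and \eqref{close} holds for $u_\kappa$.

\textbf{Step 4: The stored energy.} Let $J^+$ be the closed upper half disc with diameter $J$. In $X_0$, put $\psi_\kappa=\varphi+2iu_\kappa$ and $\hat\psi=\varphi+2i\hat u$. Test the equation of $u_\kappa$ with $\bar u_\kappa/\kappa$ and use \eqref{causal}. For $\Im\kappa>0$ this gives
\[
\|\varphi\|_{X_0}^2-\|\psi_\kappa\|_{X_0}^2=-4\Im m_{X_0}(\varphi,\bar u_\kappa)-4\|u_\kappa\|_{X_0}^2\ge4\Im\kappa\int_Y\Big(\frac{a\nabla u_\kappa\cdot\nabla\bar u_\kappa}{|\kappa|^2}+\sigma|u_\kappa|^2\Big).
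\]
By \eqref{noloss}, we have $\Im m_{X_0}(\varphi,\bar{\hat u})=-\|\hat u\|_{X_0}^2$, that is, $\|\hat\psi\|_{X_0}=\|\varphi\|_{X_0}$. The holomorphic function $H(\kappa)=m_{X_0}(\hat\psi-\psi_\kappa,\bar{\hat\psi})$ therefore satisfies
\[
2\Re H\ge\|\varphi\|_{X_0}^2-\|\psi_\kappa\|_{X_0}^2\ge0\quad\mbox{for }\Im\kappa>0,\qquad|H|\le C_1\eps\quad\mbox{on }J .
\]
The function $H/(H+4C_1\eps)$ has modulus at most $1$ in the half plane and at most $1/4$ on $J$. The harmonic measure of $J$ in the half plane is at least $1/2$ in the interior of $J^+$. By the two constants theorem, the modulus is at most $1/2$ on $J^+$. Hence $|H|\le4C_1\eps$ there, and
\[
\|u_\kappa\|_Y\le C\sqrt{\eps/\Im\kappa}\quad\mbox{for }\kappa\in J^+\setminus J .
\]

Since $Lu_\kappa=(k^2-\kappa^2)\sigma u_\kappa$ in $Y$, Green's formula in $Y$ gives
\[
|\Gamma(u_\kappa)|\le C\|u_\kappa\|_Y\big(\|w\|_D+\delta\|w\|_U\big)\quad\mbox{for }\kappa\in J^+ .
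\]
The function $\kappa\mapsto\Gamma(u_\kappa)$ is continuous on $J^+$ and holomorphic inside. By Cauchy's theorem, its integral over $J$ equals its integral over the half circle. Using \eqref{close} on $J$ and dividing by $2\delta$, we get
\[
|[v,w]|\le C\eps\|w\|_U+C\big(\|w\|_D+\delta\|w\|_U\big)\int_0^\pi\Big(\frac{\eps}{\delta\sin t}\Big)^{1/2}dt .
\]
The integral converges and $\sqrt{\eps\delta}\le\eps$. This proves \eqref{goal}.
\end{proof}

\begin{remark}
Step 2 uses one source at a time. The lower bound for $\cE_{\rm loss}$ thus remains true if the competitor may be redesigned for each source.
\end{remark}

\section{Proof of Theorem~\ref{thm3}}\label{s4}

It remains to estimate the pairing \eqref{gapcloak}. In isothermal coordinates, $a$ becomes a smooth scalar and $h$ becomes harmonic. Multiplying solutions by $a^{1/2}$ then turns $L$ into $\Delta+V$ with $V\in L^\infty$. These changes preserve the integrals in \eqref{gapcloak} and replace the norms by equivalent ones. In estimating the pairing, we may thus assume that $L=\Delta+V$ and $\Delta h=0$.

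The first lemma is a standard consequence of H\"ormander's weighted estimate \cite{Hor}. The weight is allowed to have critical points.

\begin{lemma}\label{lem-car}
Let $O\subset\mR^2$ be bounded and open, and let $\varphi\in C^2(\bar O)$ be real with $\inf\Delta\varphi>0$. For large $\lambda$ and for $z\in H^2(O)$ with compact support,
\[
\|e^{\lambda\varphi}z\|_{L^2}+\|e^{\lambda\varphi}\nabla z\|_{L^2}\le C\|e^{\lambda\varphi}Lz\|_{L^2}.
\]
Moreover, for $g\in L^2(O)$ there is a solution of $Lr=g$ in $O$ with $\|e^{-\lambda\varphi}r\|_{L^2}\le C\|e^{-\lambda\varphi}g\|_{L^2}$.
\end{lemma}

\begin{proof}
With $\phi=e^{\lambda\varphi}z$, integration by parts gives
\[
\|e^{\lambda\varphi}\bar\partial z\|_{L^2}^2=\|(\bar\partial-\lambda\bar\partial\varphi)\phi\|_{L^2}^2=\|(\partial+\lambda\partial\varphi)\phi\|_{L^2}^2+\frac\lambda2\int\Delta\varphi\,|\phi|^2 .
\]
Applying this to $z$, $\partial z$, and $\partial\bar z$, we obtain $\lambda^2\|e^{\lambda\varphi}z\|_{L^2}^2+\lambda\|e^{\lambda\varphi}\nabla z\|_{L^2}^2\le C\|e^{\lambda\varphi}\Delta z\|_{L^2}^2$. The potential is absorbed for large $\lambda$. The second assertion follows by the Hahn--Banach theorem.
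\end{proof}

\begin{lemma}\label{lem-geo}
The function $h$ has exactly one critical point $y$ in $\bar Y$. There is a Lipschitz function $s$ on $\bar U$, negative on $\partial K$ and positive on $\partial\Omega$, such that
\begin{enumerate}
\item[(i)] $h>h_*$ at every point of $\bar Y\setminus\{y\}$ where $s=0$;
\item[(ii)] near $y$ there is a conformal coordinate $s+in$, vanishing at $y$, in which $h=h_*-s^2+n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hopf's lemma, $\nabla h$ is nonzero and normal on the three boundary curves of $Y$. The argument principle then shows that the holomorphic function $\partial h$ has exactly one zero $y$, and that it is simple. Thus $h=h_*-\Re\xi^2$ in a conformal coordinate $\xi$ centred at $y$.

The gradient flow shows that $\{h<h_*\}\subset\bar Y$ has two components, which are collars of $\partial K$ and of $\partial\Omega$. Call their closures $Z_K$ and $Z_\Omega$. Their union is $\{h\le h_*\}$. For $h_*<t<1$, the set $\{h\le t\}$ is a deformation retract of $\bar Y$. Hence $\{h\le h_*\}$ is a decreasing intersection of connected compact sets, and so it is connected. Therefore $Z_K$ and $Z_\Omega$ meet. They cannot meet at a regular point of $h$, near which $\{h<h_*\}$ is connected. So they meet only at $y$. After changing the sign of $\xi$ if necessary, they coincide near $y$ with $\{\Re\xi\le-|\Im\xi|\}$ and $\{\Re\xi\ge|\Im\xi|\}$ respectively. Set
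\[
s=\chi\Re\xi+(1-\chi)\big(\dist(\cdot,Z_K)-\dist(\cdot,Z_\Omega)\big),
\]
where $0\le\chi\le1$ is a cutoff with small support, equal to $1$ near $y$. Then $s<0$ on $Z_K\setminus\{y\}$ and $s>0$ on $Z_\Omega\setminus\{y\}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Extend $h$ smoothly to a neighbourhood of $\bar Y$. Below, $\mu>0$ is small and $C_0$ is independent of $\mu$. The constants $c,C$ may depend on $\mu$, but not on $\lambda$.

\textbf{Step 1: The upper bound.} Let $\theta<t<h_*$ and $N=D\cup\{x\in\bar Y:h>t\}$. By Lemma~\ref{lem-geo}, the open set $N$ contains $\{s=0\}$. So there is a separator $\zeta=\rho(s)$ with $\supp\nabla\zeta\subset N$, where $\rho$ rises from $0$ to $1$ in a short interval around $0$.

Let $\varphi=h+\mu|x|^2$ with $\mu<t$. Let $O$ be a neighbourhood of $\bar Y$ in which $\Delta\varphi\ge\mu$ and $h\le1+\mu$. Choose $\chi\in C_c^\infty(O\cap U)$ equal to $1$ near $\{x\in\bar Y:h\ge\mu\}$. For $w\in\cW$, the function $L(\chi w)$ is supported in $D\cup\{x\in Y:h<\mu\}$. Lemma~\ref{lem-car} gives
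\[
e^{t\lambda}\|w\|_N\le Ce^{C_0\mu\lambda}\big(e^\lambda\|w\|_D+\|w\|_U\big)\quad\mbox{for }\lambda\ge\lambda_0 .
\]
If $w\ne0$, take $e^\lambda=e^{\lambda_0}\|w\|_U/\|w\|_D$. When $C_0\mu\le t-\theta$, this yields $\|w\|_N\le C\|w\|_D^\theta\|w\|_U^{1-\theta}$. By \eqref{local}, inequality \eqref{holder} holds with this $\theta$, and so does Theorem~\ref{thm1}. Taking $\eta=\delta^{\theta/(2-\theta)}$ in \eqref{holder} and using Proposition~\ref{pro-att}, we also get
\begin{equation}\label{up2}
\cE^0_{\rm loss}(\delta)+\cE^0_{\rm band}(\delta)\le C\omega(\delta)\le C\delta^{\theta/(2-\theta)}\quad\mbox{for every }\theta<h_* .
\end{equation}

\textbf{Step 2: Two weights.} We tilt $-h$ so as to move its saddle to either side of $y$. Let $l$ be the first order Taylor polynomial of $s$ at $y$, and put
\[
\varphi_\pm=h_*-h+\mu\big(\mp l+|x-y|^2\big).
\]
Then $\varphi_\pm(y)=0$. We claim that, for small $\mu$,
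\[
\varphi_\pm<0\quad\mbox{on }\bar Y\cap\{s=\pm\mu/2\}.
\]
Outside a fixed small neighbourhood of $y$, this follows from Lemma~\ref{lem-geo}(i) and compactness. Inside that neighbourhood, Lemma~\ref{lem-geo}(ii) gives, for $s=\pm\mu/2$,
\[
\varphi_\pm=s^2-n^2\mp\mu s+O\big(\mu(s^2+n^2)\big)=-\big(\mu^2/4+n^2\big)\big(1+O(\mu)\big)<0 .
\]
This proves the claim. Consequently there are $\beta\in(0,\mu)$ and separators $\zeta_\pm=\rho_\pm(s)$, where $\rho_\pm$ rises from $0$ to $1$ close to $\pm\mu/2$, such that
\[
\varphi_\pm<-3\beta\quad\mbox{on }\bar Y\cap\supp\nabla\zeta_\pm .
\]
Choose a disc $B\Subset Y$ centred at $y$ on which $\varphi_\pm>-\beta$, $\zeta_+=0$, and $\zeta_-=1$.

\textbf{Step 3: Test solutions.} Fix a nonzero $v\in\cV$ that vanishes in $Q_1$. By unique continuation, $v_0=v\circ T_0$ does not vanish identically in $B$. Choose $g\in L^2$, supported in $B$, with $\int v_0g=1$. Let $O$ be a neighbourhood of $\bar Y$ such that $\Delta\varphi_\pm\ge\mu$ and $h\ge-\mu$ in $O$, and $h\ge1-\mu$ in $O\cap D$. Lemma~\ref{lem-car} provides solutions of $Lr_\pm=g$ in $O$ with $\|e^{-\lambda\varphi_\pm}r_\pm\|_{L^2(O)}\le Ce^{\beta\lambda}$.

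Let $\chi\in C_c^\infty(O)$ equal $1$ near $\bar Y$. In $U$ we have $L(\chi r_\pm)=g+g_\pm$, with $g_\pm$ supported in $D$. Put $t=h_*+C_0\mu$, which is less than $1$ for small $\mu$. For a suitable $C_0$, interior elliptic estimates give
\[
\|\chi r_\pm\|_U\le Ce^{t\lambda},\qquad\|\chi r_\pm\|_D+\|g_\pm\|_{L^2}\le Ce^{(t-1)\lambda}.
\]
They also show that the $H^1$ norm of $r_\pm$ near $\bar Y\cap\supp\nabla\zeta_\pm$ is at most $Ce^{-2\beta\lambda}$. Solve $Le_\pm=g_\pm$ in a large disc with $\|e_\pm\|_U\le C\|g_\pm\|_{L^2}$, using Lemma~\ref{lem-car} with the weight $|x|^2$ and a fixed parameter. Then $z_\pm=\chi r_\pm-e_\pm$ satisfies $Lz_\pm=g$ in $U$. As $\lambda\to\infty$, both $z_\pm$ and $\nabla z_\pm$ tend to $0$ in $L^2(\supp\nabla\zeta_\pm)$.

Set $w=z_--z_+\in\cW$. Applying \eqref{green} to $z_\pm$ with the separator $\zeta_\pm$, and using \eqref{gapcloak} with $v_1=0$, we find
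\[
[v,w]=\int(\zeta_--\zeta_+)v_0g+o(1)=1+o(1),\qquad\|w\|_U\le Ce^{t\lambda},\qquad\|w\|_D\le Ce^{(t-1)\lambda}.
\]

\textbf{Step 4: The lower bound.} Let $\eps=\omega^0(\delta)$, which tends to $0$ with $\delta$ by \eqref{up2}. By Step 3 and \eqref{omega},
\[
c\le\eps e^{t\lambda}+\sqrt{\eps/\delta}\,e^{(t-1)\lambda}\quad\mbox{for all large }\lambda .
\]
The choice $e^{t\lambda}=c/(2\eps)$ gives $\delta\le C\eps^{(2-t)/t}$. Thus $\omega^0(\delta)\ge c\delta^{t/(2-t)}$. The exponent is less than $1$, so Proposition~\ref{pro-low} gives the same lower bound for $\cE^0_{\rm loss}$ and $\cE^0_{\rm band}$ when $\delta$ is small. Since $t$ is arbitrarily close to $h_*$, this and \eqref{up2} complete the proof.
\end{proof}

\section{Illusion optics in an arbitrary medium}\label{s5}

We finish with the schemes of Lai et al.\ \cite{Lai1,Lai2}, which aim to make one medium look like another. Let $U$ be a cell, and let $D\Subset U$ be any cell. Let $(a',\sigma')$ be an ordinary medium in $\mR^d$ that equals $(a,\sigma)$ outside a compact subset of $U$ and whose scattering problem is uniquely solvable. Fill the core with $(T_*a',T_*\sigma')$, where $T=F\circ\iota_U$.

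\begin{proposition}\label{pro-ill}
There are $\gamma\in(0,1)$ and $C>0$ such that, for small $\delta$ and $\eta=\delta^\gamma$, the field $u$ of the device \eqref{dev} satisfies
\[
\|u-u'\|_X\le C\delta^\gamma\|f\|\quad\mbox{for all }f\in H^1(X)',
\]
where $u'$ is the outgoing field of $f$ in the medium $(a',\sigma')$.
\end{proposition}

\begin{proof}
After the change of variables $T$, problem \eqref{red} is the scattering problem for $(a',\sigma')$. So the core is nonresonant and $\hat u=u'$ in $X$. For $v\in\cV$ and $w\in\cW$,
\[
[v,w]=\int_U(a-a')\nabla(v\circ T)\cdot\nabla w-k^2(\sigma-\sigma')(v\circ T)\,w .
\]
The integrand is supported in a fixed compact subset of $U$. Lemma~\ref{lem1}(ii) gives \eqref{holder}, and Proposition~\ref{pro-up} applies with $\gamma=\theta/(2-\theta)$.
\end{proof}

For $(a',\sigma')=(I,1)$, this is cloaking by complementary media of a given Lipschitz body, which may lie anywhere in $U$. In contrast with \cite{Ng-C,NN}, the added loss in the core removes every condition on the relative sizes of the body, the device, and $U$. If $(a',\sigma')$ is real, Theorem~\ref{thm2} applies as well. With core loss proportional to $\omega(\delta)$, the complementary medium then has the least error of all passive devices in $D$ with the same loss or bandwidth, up to a constant factor and a term of order $\delta$.

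\begin{thebibliography}{99}
\small

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems 25 (2009), 123004.

\bibitem{ACKLM} H. Ammari, G. Ciraolo, H. Kang, H. Lee, and G. W. Milton, \emph{Spectral theory of a Neumann--Poincar\'e-type operator and analysis of cloaking due to anomalous localized resonance}, Arch. Ration. Mech. Anal. 208 (2013), 667--692.

\bibitem{CM} M. Cassier and G. W. Milton, \emph{Bounds on Herglotz functions and fundamental limits of broadband passive quasistatic cloaking}, J. Math. Phys. 58 (2017), 071504.

\bibitem{CMW} M. Cassier, G. W. Milton, and A. Welters, \emph{Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime}, arXiv:2601.02169.

\bibitem{GMO} F. Guevara Vasquez, G. W. Milton, and D. Onofrei, \emph{Active exterior cloaking for the 2D Laplace and Helmholtz equations}, Phys. Rev. Lett. 103 (2009), 073901.

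\bibitem{HQT} T. Han, C.-W. Qiu, and X. Tang, \emph{Distributed external cloak without embedded antiobjects}, Opt. Lett. 35 (2010).

\bibitem{Hashemi} H. Hashemi, C.-W. Qiu, A. P. McCauley, J. D. Joannopoulos, and S. G. Johnson, \emph{A diameter--bandwidth product limitation of isolated-object cloaking}, arXiv:1203.2190.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem{Jelinek} L. Jelinek et al., \emph{Fundamental bounds on the performance of monochromatic passive cloaks}, arXiv:2103.17210.

\bibitem{KLSW} R. V. Kohn, J. Lu, B. Schweizer, and M. I. Weinstein, \emph{A variational perspective on cloaking by anomalous localized resonance}, Comm. Math. Phys. 328 (2014), 1--27.

\bibitem{Lai1} Y. Lai, H. Chen, Z.-Q. Zhang, and C. T. Chan, \emph{Complementary media invisibility cloak that cloaks objects at a distance outside the cloaking shell}, Phys. Rev. Lett. 102 (2009), 093901.

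\bibitem{Lai2} Y. Lai et al., \emph{Illusion optics: the optical transformation of an object into another object}, Phys. Rev. Lett. 102 (2009), 253902.

\bibitem{Meklachi} T. Meklachi, G. W. Milton, D. Onofrei, A. E. Thaler, and G. Funchess, \emph{Sensitivity of anomalous localized resonance phenomena with respect to dissipation}, arXiv:1406.7044.

\bibitem{Miller} O. D. Miller et al., \emph{Fundamental limits to optical response in absorptive systems}, Opt. Express 24 (2016), 3329--3364.

\bibitem{MN} G. W. Milton and N.-A. P. Nicorovici, \emph{On the cloaking effects associated with anomalous localized resonance}, Proc. R. Soc. A 462 (2006), 3027--3059.

\bibitem{Ng-R} H.-M. Nguyen, \emph{Asymptotic behavior of solutions to the Helmholtz equations with sign changing coefficients}, Trans. Amer. Math. Soc. 367 (2015), 6581--6595.

\bibitem{Ng-CALR} H.-M. Nguyen, \emph{Cloaking via anomalous localized resonance for doubly complementary media in the quasistatic regime}, J. Eur. Math. Soc. 17 (2015), 1327--1365.

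\bibitem{Ng-F} H.-M. Nguyen, \emph{Cloaking via anomalous localized resonance for doubly complementary media in the finite frequency regime}, arXiv:1511.08053.

\bibitem{Ng-C} H.-M. Nguyen, \emph{Cloaking using complementary media in the quasistatic regime}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1509--1518.

\bibitem{Ng-O} H.-M. Nguyen, \emph{Cloaking an arbitrary object via anomalous localized resonance: the cloak is independent of the object}, SIAM J. Math. Anal. 49 (2017), 3208--3232.

\bibitem{Ng-3S} H.-M. Nguyen, \emph{Cloaking property of a plasmonic structure in doubly complementary media and three-sphere inequalities with partial data}, arXiv:1912.09098.

\bibitem{NN} H.-M. Nguyen and L. H. Nguyen, \emph{Cloaking using complementary media for the Helmholtz equation and a three spheres inequality for second order elliptic equations}, Trans. Amer. Math. Soc. Ser. B 2 (2015), 93--112.

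\bibitem{PR} J. B. Pendry and S. A. Ramakrishna, \emph{Focusing light using negative refraction}, J. Phys.: Condens. Matter 15 (2003), 6345--6364.

\bibitem{Strekha} B. Strekha et al., \emph{Limitations on bandwidth-integrated passive cloaking}, arXiv:2408.00710.

\bibitem{Walsh} J. L. Walsh, \emph{Interpolation and approximation by rational functions in the complex domain}, Amer. Math. Soc. Colloq. Publ. 20, 1935.

\bibitem{Zheng} B. Zheng, H. A. Madni, R. Hao, X. Zhang, X. Liu, E. Li, and H. Chen, \emph{Concealing arbitrary objects remotely with multi-folded transformation optics}, Light Sci. Appl. 5 (2016), e16177.

\end{thebibliography}
\end{document}
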